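\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BP{\mathbb P}
\def\fg{\mathfrak g}\def\fl{\mathfrak l}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\cG{\mathcal G}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\l{\lambda}\def\o{\omega}
\def\t{\tau}\def\k{\kappa}\def\ot{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Ideals of tangential varieties]{On the ideals of tangential varieties of compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ideal of the tangential variety of a homogeneously embedded compact Hermitian symmetric space is generated in degree at most four, and we determine exactly when quartics are needed. For minimal embeddings, which include Pl\"ucker embedded Grassmannians and spinor varieties, we list all the minimal generators.
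\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P\subset\BP V$ be a generalized cominuscule variety over an algebraically closed field $K$ of characteristic zero, that is, a compact Hermitian symmetric space (CHSS), possibly reducible, in any homogeneous embedding. Let $\t(X)$ be the union of its embedded tangent spaces.

For minimal embeddings, Landsberg and Weyman \cite[Theorem 1.3]{LW} bounded the degrees of the generators of the ideal of $\t(X)$ by $4r-4$ if $X$ is irreducible of rank $r\ge3$, and by $\max(6,4r_0)$ if $X$ is a product of factors of rank at most $r_0$. We replace these bounds by the optimal bound $4$, for every embedding (Theorem \ref{main}). For minimal embeddings we find the generators (Theorem \ref{gens}).

In \S\ref{coordsect} we describe the coordinate ring, and in \S\ref{tensorsect} we prove three lemmas on triple tensor products. We exclude generators whose weight is close to the top in \S\ref{smallsect}, and the remaining generators of degree at least five in \S\ref{largesect}. Low degrees are treated in \S\ref{lowsect}, and the classical series are written out in \S\ref{exsect}.

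\subsection{Notation}
Everything is defined over $\mathbb Q$, so we may take $K=\mathbb C$. Write $X=\prod_sG_s/P_s$, where $G_s$ is simple and $P_s$ is given by a cominuscule simple root $\a_s$ with fundamental weight $\varpi_s$. Let $r_s$ be the rank of the CHSS $G_s/P_s$. Then $V=V_\l$ with $\l=\sum N_s\varpi_s$, $N_s\ge1$. Fix a highest weight vector $v$.

Write $\fg=T\oplus\fl\oplus\fn$, where $\fp=\fl\oplus\fn$ and $T$ is the opposite nilradical, which is abelian. Put $U=\exp T$ and $\hat T=Kv\oplus Tv$. The irreducible $\fl$-module of highest weight $\nu$ is $M_\nu$. Long roots, among them the $\a_s$, have squared length $2$. For a weight $\k$, we write $\k^s$ for its component on $\fg_s$, and we set
$$\k_s=(\k,\a_s),\qquad c(\k)=\tfrac12(\k,\k+2\rho).$$
The roots of $\fn$ are called \emph{noncompact}. A noncompact root $\a$ of $\fg_s$ satisfies $\a\ge\a_s$ and $(\a,\a_s)\in\{0,1,2\}$, with $2$ only for $\a=\a_s$. The weights $\k$ of $V$ satisfy $|(\k,\g)|\le N_s$ for all long roots $\g$ of $\fg_s$. If $\b$ is a sum of simple roots, $\supp\b$ is the set of those that occur, and the \emph{depth} $|\b|$ is the sum of the coefficients of the $\a_s$.

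We use the following standard facts, see \cite{Sch,FK,LM}. Let $\g^s_1=\a_s,\g^s_2,\dots,\g^s_{r_s}$ be Harish-Chandra's strongly orthogonal long noncompact roots. Then $(\rho,\g_j^s)=1+a_s(j-1)$ for a constant $a_s>0$, equal to $1,2,4$ for Lagrangian Grassmannians, Grassmannians and spinor varieties respectively. A \emph{diagram} $m$ is a collection of partitions $m^s$ with at most $r_s$ rows. We identify it with $\sum m^s_j\g^s_j$, so $|m|$ is its number of boxes. Then
$$\Sym T=\bigoplus_mT_m,\qquad T_m\simeq M_{-m},\qquad V=\bigoplus_jF_jv,$$
where $F_j\simeq F_jv$ is the sum of the $T_m$ with $|m|=j$ and $m_1^s\le N_s$ for all $s$. Thus $F_2^*\subset S^2T^*$ is the second fundamental form of $X$. Call $m$ \emph{thin} if its rows have length at most one.

Finally, $I\subset\Sym V^*$ is the ideal of $\t(X)$, $A=\Sym V^*/I$, and $\cG_d=I_d/V^*I_{d-1}$ is the module of minimal generators of degree $d$.

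\subsection{Ideals}

\begin{theorem}\label{main}
For every homogeneously embedded CHSS $X$, the ideal of $\t(X)$ is generated in degree at most four. It has minimal generators of degree four if and only if
\begin{enumerate}
\item[$(\dagger)$] the multiset formed by taking $r_s$ copies of $N_s$ for each $s$ contains $\{3\}$, $\{2,1\}$ or $\{1,1,1\}$.
\end{enumerate}
\end{theorem}

In particular the largest degree of a generator is exactly four in every case covered by \cite[Theorem 1.3]{LW}. By \cite[Theorem 1.1]{LW}, the bound applies to every rational homogeneous variety whose tangential variety is spherical.

\begin{theorem}\label{gens}
Suppose $N_s=1$ for all $s$.
\begin{enumerate}
\item $\cG_2$ is the sum of the $V^*_{2\l-m}$ over the thin diagrams with $|m|\ge4$ even.
\item The multiplicity of $V^*_{3\l-\b}$ in $\cG_3$ equals that of $M_{-\b}^*$ in the kernel of the multiplication map $S^2F_2^*\to S^4T^*$.
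\item $\cG_4$ is the sum of the $V^*_{4\l-2m}$ over the thin diagrams with $|m|=3$, and of one more module $V_\mu^*$ for each factor $G_s/P_s=D_n/P_n$ with $n\ge7$. Here $\mu^s=\o_{n-7}+\o_{n-3}$ (Bourbaki numbering, $\o_0=0$) and $\mu^t=4\l^t$ for $t\ne s$.
\end{enumerate}
\end{theorem}

We do not list the generators for non-minimal embeddings, and we do not treat homogeneous varieties that are not Hermitian symmetric.

\subsection{Earlier work}
The closest result is due to Oeding and Raicu \cite{OR}. They proved Theorem \ref{main} for products of projective spaces and found the generators in that case, settling \cite[Conjecture 7.6]{LW}. The Grassmannians $G(3,n)$, the Legendrian varieties and the varieties of rank two are treated in \cite[\S7]{LW}. For general Grassmannians the problem is stated as open by Manivel and Micha{\l}ek \cite{MM}; the work of Draisma and Eggermont \cite{DE} gives a non-explicit bound for set-theoretic equations. Manivel \cite{Ma} showed that the secant variety of $D_n/P_n$ needs quartic equations for $n\ge7$, which is consistent with the extra module in Theorem \ref{gens}.

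The slice in \S\ref{coordsect} corresponds to the first change of coordinates in \cite{MM}. Lemma \ref{coinv} is a form of the tensor product formula of \cite{PRV}. Our use of Casimir operators descends from Kostant's proof that the ideal of $X$ is generated by quadrics, see \cite[\S1.3]{GKR}. The passage from $f$ to $df$ in \S\ref{smallsect} is the Euler formula argument familiar for symbolic squares \cite{EM}.

\section{The coordinate ring}\label{coordsect}

For a $G$-module $Y$ put $Y_T=Y/TY$. Since $(V_\mu)_T=M_\mu$, we have $\Hom_G(V_\mu,Y)=\Hom_\fl(M_\mu,Y_T)$.

\begin{lemma}\label{coinv}
There is an exact sequence, natural in $Y$,
$$\bigoplus_sM_{\nu-(\nu_s+1)\a_s}\ot Y\longrightarrow M_\nu\ot Y\longrightarrow(V_\nu\ot Y)_T\longrightarrow0 .$$
If $Y=V^{\ot i}$ and $\mu_s+\nu_s+2>iN_s$ for all $s$, the second map is bijective on $M_\mu$-isotypic components.
\end{lemma}

\begin{proof}
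The module $V_\nu$ is the quotient of the generalized Verma module $\Sym T\ot M_\nu$ by the submodule generated by the singular vectors $e_{-\a_s}^{\nu_s+1}v_\nu$. Tensor this presentation with $Y$ and take coinvariants. If $M_\mu$ occurs in the $s$-th summand on the left, then $\mu-\nu+(\nu_s+1)\a_s$ is a weight of $Y$. Its product with $\a_s$ is $\mu_s+\nu_s+2$.
\end{proof}

If $m^s\neq0$ has exactly $j$ rows of maximal length, call $n=m-\g^s_j$ a \emph{shortening} of $m$.

\begin{lemma}\label{pieri}
If $n$ is a shortening of $m$, then $T_m^*\subset T^*\cdot T_n^*$.
\end{lemma}

\begin{proof}
The lowest weight vector $\Delta_m$ of $T_m^*$ is a product of generalized principal minors $\Delta^t_i$, one for each column of $m$. Let $\fl'\subset\fl$ be the Levi subalgebra given by the simple roots of $\fl$ in $\supp\g_j^s$. By Laplace expansion, $\Delta^s_j$ lies in $T^*$ times the $\fl'$-module generated by $\Delta^s_{j-1}$. Multiply by $\Delta_m/\Delta_j^s$, which is an $\fl'$-semi-invariant because all columns of $m^s$ have height at least $j$.
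\end{proof}

Write $w\in V$ as $x_0v+\xi v+w'$ with $\xi\in T$ and $w'\in F_{\ge2}v$. Every $w$ with $x_0=1$ is $U$-conjugate to a point of $v+F_{\ge2}v$. So a $U$-invariant form $f$ of given degree is determined by its restriction $\bar f\in\Sym F_{\ge2}^*$ to this slice. We give $F_j^*$ depth $j$. Since
$$\exp(-\xi)(v+\xi v)=v+\sum_{j\ge2}b_j\xi^jv,\qquad b_j=(-1)^j(1-j)/j!,$$
we have $f(v+\xi v)=\Phi(\bar f)(\xi)$, where $\Phi:\Sym F_{\ge2}^*\to\Sym T^*$ is the algebra map sending $y\in F_j^*$ to $b_jy(\xi^jv)$. Call the elements of $\ker\Phi$ \emph{relations}. As $U\hat T$ is dense in the cone over $\t(X)$, we have $f\in I$ if and only if $\bar f$ is a relation. There are no nonzero relations of depth less than four.

For $y\in F_j^*$, $j\ge2$, the function $g_y(w)=x_0^{j-1}y(\exp(-\xi/x_0)w)$ is a $U$-invariant form of degree $j$. It satisfies $\bar g_y=y$ and $g_y\equiv\Phi(y)(\xi)\bmod x_0$. Substituting the $g_y$ in a relation and dividing by $x_0$, we obtain:

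\begin{lemma}\label{lift}
Every relation of depth $D$ equals $\bar g$ for a $U$-invariant $g\in I_{D-1}$.
\end{lemma}

Let $C_d=A_d^*\subset S^dV$. It is generated under $T$ by $S^d\hat T=\bigoplus_{|m|\le d}v^{d-|m|}T_m$. Call $m$ \emph{admissible} if $m^s_1\le N_s\lfloor|m|/2\rfloor$ for all $s$.

\begin{proposition}\label{coord}
$C_d=\bigoplus V_{d\l-m}$, the sum being over the admissible $m$ with $|m|\le d$.
\end{proposition}

For minimal embeddings this is in \cite[\S3, \S5]{LW}, and for Segre--Veronese varieties it is in \cite{OR}. The module in \cite[Theorem 4.2]{LW} describes the larger ring $\tilde A$ of \S\ref{smallsect}.

\begin{proof}
We must decide which summands of $S^d\hat T$ survive in $(C_d)_T$. If $v^{d-|m|}T_m$ survives, then $T_m^*$ lies in the image of $\Phi$. So $m$ is a sum of at most $\lfloor|m|/2\rfloor$ weights of $F_{\ge2}^*$. Each has product at most $2N_s$ with $\a_s$, so $m$ is admissible.

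Conversely let $m\neq0$ be admissible. Multiplying by powers of $x_0$, we may assume $d=|m|$. If $m=jq$ with $|q|=2$, use $g_y^j$ with $y=\Delta_q$.

Otherwise $d\ge3$ and $m$ has an admissible shortening $n$. Indeed, if $d$ is odd any shortening will do. If $d=2j$, at most one row exceeds the bound $N_s(j-1)$, and it does so by one box. By induction $V_\nu\subset C_{d-1}$ for $\nu=(d-1)\l-n$. By Lemma \ref{pieri} the map $C_d\subset C_{d-1}\ot V\to V_\nu\ot V$ embeds $T_m$ in $M_\nu\ot Tv$. Put $\mu=d\l-m$. Then
$$\mu_s+\nu_s+2=N_s+2\nu_s+2-(m-n,\a_s).$$
This exceeds $N_s$ unless $\nu_s=0$ and $m=n+\a_s$. In that case admissibility of $n$ would force $d$ to be odd, and $m$ would not be admissible. By Lemma \ref{coinv}, the image of $T_m$ survives in $(V_\nu\ot V)_T$.
\end{proof}

For a set $J$ of simple roots, let $X_J\subset\BP V_J$ be the orbit of $[v]$ under the semisimple subgroup with simple roots $J$, in its linear span.

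\begin{lemma}\label{inherit}
If $\supp\b\subset J$, the multiplicities of $V^*_{d\l-\b}$ in $I_d$ and $\cG_d$ equal the corresponding multiplicities for $X_J$.
\end{lemma}

\begin{proof}
The weight spaces of $S^dV$ and $C_d$ with weights in $d\l-\mathbb ZJ$ add up to $S^dV_J$ and $C_d(X_J)$. The simple root vectors outside $J$ kill these spaces, so the highest weight vectors agree. Now use
\begin{equation}\label{prolong}
\cG_d^*=\big((C_{d-1}\ot V)\cap S^dV\big)/C_d .
\end{equation}
\end{proof}

The \emph{Legendrian} varieties are the twisted cubic, $Q\times\BP^1$ for a smooth quadric $Q$ of positive dimension, $C_3/P_3$, $G(3,6)$, $D_6/P_6$ and $E_7/P_7$. Their tangential varieties are quartic hypersurfaces \cite[\S7.2]{LW}. Condition $(\dagger)$ implies that some $X_J$ is Legendrian, and hence that $\cG_4\neq0$.

\begin{corollary}\label{sub}
Suppose $V^*_{d\l-\b}\subset\cG_d$. Let $q,m$ be thin diagrams with $|q|=2$, $|m|=3$, whose boxes lie in factors with $N_s=1$.
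\begin{enumerate}
\item $\b$ is not supported on $\supp q$. Nor is $\b-\a_t$, for any factor $t$ with $q^t=0$.
\item If $\b$ is supported on $\supp m$, then $d=4$ and $\b=2m$. This generator occurs, with multiplicity one.
\end{enumerate}
\end{corollary}

\begin{proof}
The variety $X_{\supp m}$ is Legendrian, and its invariant quartic has $\b=2m$. The variety $X_{\supp q}$ is a quadric $Q$, whose tangential variety has no equations. An equation of $\t(Q\times v_{N_t}(\BP^1))$ with coefficient one on $\a_t$ involves only the first two coordinates on the curve. By projection it is an equation of $\t(Q\times\BP^1)$, and these all have coefficient at least two on $\a_t$.
\end{proof}

\section{Triple tensor products}\label{tensorsect}

Let $\psi:V_\mu\to V_\nu\ot S^2V$ be a nonzero $G$-map, and put $\b'=\nu+2\l-\mu$, which is a sum of noncompact roots. Call $\k$ an \emph{intermediate weight} if $\psi$ has a nonzero component in $Y_\k\ot V$, where $Y_\k$ is the $V_\k$-isotypic component of $V_\nu\ot V$. The \emph{depth} of $\k$ is $|\nu+\l-\k|$. Consider the condition
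\begin{equation}\tag{$*$}
\mu_s+\nu_s+2>2N_s\quad\text{for all }s.
\end{equation}

\begin{lemma}\label{flip}
Suppose that $(*)$ holds and all intermediate weights have depth at most $j$. Then $|\b'|\le2j$. If $|\b'|=2j$, then $M_\mu$ occurs in
$$(E\ot F_jv)\cap\big(M_\nu\ot S^2(F_jv)\big),$$
where $E\subset M_\nu\ot F_jv$ is the sum of the $\fl$-isotypic components whose highest weights are intermediate.
\end{lemma}

\begin{proof}
The space $E'=(M_\nu\ot F_{<j}v)\oplus E$ is a $\fp$-submodule of $V_\nu\ot V$, so $Y=(\Sym T)E'$ is a $G$-submodule. The coinvariants of $(V_\nu\ot V)/Y$ form a quotient of $(M_\nu\ot V)/E'$, which contains no $M_\k$ with $\k$ intermediate. Hence $\psi$ maps into $Y\ot V$. The induced map on coinvariants therefore lifts to an $\fl$-map
\begin{equation}\label{rep}
\tilde\psi:M_\mu\to E'\ot V\subset M_\nu\ot F_{\le j}v\ot V.
\end{equation}
So far we have not used $(*)$. By $(*)$ and Lemma \ref{coinv} the lift to $M_\nu\ot V\ot V$ is unique, so it is symmetric in the last two factors. Both assertions follow.
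\end{proof}

On a tensor product, let $\Omega_{ij}$ be the Casimir tensor acting in positions $i,j$. On the $V_\k$-isotypic part of $V_\nu\ot V_\l$ it is the scalar $c(\k)-c(\nu)-c(\l)$. This is at most $(\nu,\l)$, with equality only on the Cartan product. The same holds for $\fl$ and for each $\fg_s$. These operators are self-adjoint for the standard Hermitian forms.

\begin{lemma}\label{kostant}
Let $Y_0,Y_1,Y_2$ be irreducible modules over $\fg$, $\fg_s$ or $\fl$, with highest weights $\nu,\l_1,\l_2$. Let $Y\subset Y_0\ot Y_1\ot Y_2$ be irreducible of highest weight $\mu$. Suppose $Y$ lies in the Cartan product in positions $0,1$, and also in positions $0,2$. Then $(\nu,\nu+\l_1+\l_2-\mu)=0$, and $Y$ involves only components of $Y_1\ot Y_2$ of highest weight $\mu-\nu$.
\end{lemma}

\begin{proof}
The operator $\Omega_{01}+\Omega_{02}$ equals $(\nu,\l_1+\l_2)$ on $Y$. On $Y_0$ tensored with a component of highest weight $\k$, its eigenvalues are at most $(\nu,\k)\le(\nu,\l_1+\l_2)$. Both inequalities must be equalities.
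\end{proof}

In particular, for a map $\psi$ as above:
\begin{equation}\label{other}
\text{if $\nu_t>0$ and $\k^t=(\nu+\l)^t$ for all intermediate $\k$, then $\b'^t=0$.}
\end{equation}

\begin{lemma}\label{ineq}
Let $N_s\ge2$ and $i\in\{1,2\}$. Suppose $(\nu+\l-\k)^s\in\{0,i\a_s\}$ for all intermediate $\k$. Then
$$(\nu,\b'^s)+\b'_s-2N_s\le2i(\nu_s+N_s+1-i).$$
If equality holds, then $(\nu+\l-\k)^s=i\a_s$ for all intermediate $\k$.
\end{lemma}

\begin{proof}
We work with $\fg_s$ and omit the superscript $s$. For a unit vector $u$ in the image of $\psi$, symmetry gives
$$\langle(\Omega_{01}+\Omega_{02})u,u\rangle=2\langle\Omega_{01}u,u\rangle\ge2(\nu,\l)-2i(\nu_s+N_s+1-i),$$
with equality only in the stated case. If $\psi$ involves a component $V_\chi$ of $V\ot V$, then $\mu-\nu$ and its reflection in $\a_s$ are weights of $V_\chi$. Hence $c(\chi)\ge c(\mu-\nu)-(\mu-\nu)_s$. The corresponding eigenvalue of $\Omega_{01}+\Omega_{02}$ is
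\[c(\mu)-c(\nu)-c(\chi)\le(\nu,2\l-\b')+2N_s-\b'_s.\qedhere\]
\end{proof}

\section{Equations of small depth}\label{smallsect}

\begin{proposition}\label{small}
If $d\ge4$ and $V^*_{d\l-\b}\subset\cG_d$, then $|\b|\ge d+1$.
\end{proposition}

\begin{proof}
Let $\mu=d\l-\b$ with $D=|\b|\le d$, and let $f$ be a lowest weight vector of a copy of $V_\mu^*$ in $I_d$. We show that $f\in V^*I_{d-1}$.

\emph{Case 1: $N_s=2$ and $\mu_s\le2$ for some $s$.}
Define the defect of a weight $\delta$ of $\Sym F_{\ge2}^*$ to be $2|\delta|-\delta_s$. Then $\b$ has defect at most $2$. A weight vector in $F_j^*$ has defect at least $2j-4$, and up to scale the only one of defect zero is the vector $y\in F_2^*$ of weight $2\a_s$. So each monomial of $\bar f$ is a power of $y$ times a monomial of depth at most four. Thus $\bar f=y^jR$ with $R$ of depth at most four. Since $\Phi(y)\neq0$, $R$ is a relation, and its depth is exactly four. By Lemma \ref{lift}, $R=\bar g$ with $g\in I_3$. Hence $f=x_0^{d-D+1}g_y^jg$.

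\emph{Case 2: $\mu_s\ge3$ whenever $N_s=2$.}
Let $Z$ be the total space of the bundle $G\times_P\hat T$, let $\eta$ be the dual bundle, and put $\tilde A=K[Z]=\bigoplus H^0(X,S^e\eta)$. This is a finite $A$-module, as $Z\to V$ is proper. Let $\o\in V^*\ot A_{d-1}$ be the restriction of $df$.

We claim that $\o/x_0$ is regular on $Z$. At $x_0v+\xi v$, the linear form $df$ vanishes on $\hat T$. For $j\ge2$ its restriction to $F_jv$ has degree $D-j\le d-2$ in $\xi$, so it is divisible by $x_0$. By $U$-invariance, $\o/x_0$ is regular over the big cell of $X$. It remains to examine the Schubert divisor of each factor $s$, along which $x_0|_X$ vanishes to order $N_s$.

If $N_s=1$, then $x_0$ is not identically zero on the affine tangent space at a general point of this divisor, so there is no pole.

Let $N_s\ge2$. Regard $\o/x_0$ as a rational section of $V^*\ot S^{d-2}\eta$, semi-invariant of weight $\l-\mu$ under the opposite Borel subgroup. The rational curve through $[v]$ attached to $\a_s$ meets the open orbit of the divisor transversally at $\sigma[v]$, where $\sigma$ is the reflection in $\a_s$. So it suffices to compute the order $o$ of the section at $\sigma[v]$ along this curve. A local coordinate there has weight $-\a_s$. Hence $\mu-\l=\sigma\k+o\a_s$ for a weight $\k$ of $V\ot S^{d-2}\hat T$, and
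$$2o=\mu_s-N_s+\k_s\ge\mu_s-2N_s+(d-2)(N_s-2).$$
For $N_s=2$ the right side is at least $-1$. For $N_s\ge3$ we have $\mu_s\ge d(N_s-2)$, so it is at least $4N_s-12$. Thus $o\ge0$, which proves the claim.

Next, $x_0$ is a nonzerodivisor on $\tilde A/A$. Otherwise it lies in an associated prime, which is $G$-stable and so contains $V^*$. Then there is a lowest weight vector $b\in\tilde A_e\setminus A_e$ with $x_0b\in A$. Its restriction to $\hat T$, which determines it, is a multiple of $x_0^{e-|m|}\Delta_m$ for some $m$. By Proposition \ref{coord}, $x_0b\in A$ implies that $m$ is admissible, and then $b\in A$, a contradiction.

Therefore $\partial f/\partial x_i\equiv x_0h_i\bmod I$ for a basis $x_i$ of $V^*$ and forms $h_i$ of degree $d-2$. Euler's formula gives $d\cdot f\equiv x_0\sum x_ih_i\bmod V^*I_{d-1}$. Since $I$ is prime, $\sum x_ih_i\in I_{d-1}$.
\end{proof}

\section{Equations of large depth}\label{largesect}

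Suppose $V_\mu^*\subset\cG_d$, where $\mu=d\l-\b$ and $d=k+1\ge4$. By Proposition \ref{small},
\begin{equation}\label{deep}
|\b|\ge k+2 .
\end{equation}
By \eqref{prolong} there is a nonzero map $\phi:V_\mu\to(C_k\ot V)\cap S^dV$. Let $\Sigma$ be the set of admissible $m$ for which $\phi$ has a nonzero component in $V_{k\l-m}\ot V$. For $m\in\Sigma$, $\mu-k\l+m$ is a weight of $V$, so
\begin{equation}\label{mulow}
\mu_s\ge(k-1)N_s-2m^s_1 .
\end{equation}
For admissible $n$ with $|n|\le k-1$, put $\nu=(k-1)\l-n$. The inclusion $C_k\subset C_{k-1}\ot V$ and the projection $\pi:C_{k-1}\to V_\nu$ give maps
$$\delta_{m,n}:V_{k\l-m}\to V_\nu\ot V,\qquad\psi_n:V_\mu\to V_\nu\ot S^2V,$$
the second obtained from $\phi$. For $\psi_n$ we have $\b'=\b-n$. Its intermediate weights are the $k\l-m$ with $m\in\Sigma$ and $\delta_{m,n}\ne0$, and these have depth $|m|-|n|$. In particular $\psi_n\ne0$ as soon as one such $m$ exists.

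\begin{lemma}\label{delta}
If $\delta_{m,n}\ne0$, then $n\subset m$. Conversely, $\delta_{m,n}\neq0$ in the following cases:
\begin{enumerate}
\item $n=m$;
\item $|m|=k$ and $n$ is a shortening of $m$;
\item $|m|=k$ and $m=n+q$, where either $q=2\a_s$ with $N_s\ge2$, or $q=\a_s+\a_t$ with $s\ne t$, or $q=\g^s_1+\g^s_2$ with $n_1^s=n_2^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta_{m,n}\ne0$, then $\l-m+n$ is a weight of $V$. Pairing it with $\g_j^s$ gives $n^s_j\le m^s_j$. Case (1) is dual to multiplication by $x_0$, and case (2) was shown in the proof of Proposition \ref{coord}.

For (3), take dual bases $e_\a,e_{-\a}$ of $\fn,T$ consisting of root vectors, and let $\partial_\a$ be the derivative on $\Sym\hat T$ with respect to $e_{-\a}v$. Then $e_\a$ acts as $(\l,\a)v\partial_\a$. Up to a scalar, $u\in T_m\subset C_k$ maps to $\sum_{\a'}\pi(\partial_{\a'}u)\ot e_{-\a'}v$. The vectors $\pi(\partial_{\a'}u)$ lie in the depth one part of $V_\nu$. On a component $M_{\nu'}$ of that part, $\sum e_{-\a}e_\a$ acts as $c(\nu)-c(\nu')>0$.

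The components that contribute correspond to diagrams strictly between $n$ and $m$. There is one such diagram, except when $q=\a_s+\a_t$; then there are two, according to the factor containing $\a'$. Moving $e_{-\a}$ across the tensor sign, we find that the class of the image of $u$ in $(V_\nu\ot V)_T$ is a negative multiple of the class of
$$\sum_{\a,\a'}\pi(v\,\partial_\a\partial_{\a'}u)\ot e_{-\a}e_{-\a'}v\ \in M_\nu\ot F_2v .$$
(When there are two diagrams, each contributes a negative multiple, by the symmetry in $\a,\a'$.) For $u\ne0$ this tensor is nonzero, because $\Delta_m=\Delta_n\Delta_q$. As $|n|=k-2$, the weight $\nu-\l$ is dominant. So $\nu_s\ge N_s$ for all $s$, and the class is nonzero by Lemma \ref{coinv}.
\end{proof}

\begin{lemma}\label{maximal}
Every element of $\Sigma$ is contained in an element of $\Sigma$ with $k$ boxes.
\end{lemma}

\begin{proof}
Suppose $m\in\Sigma$ is maximal and $|m|\le k-1$. The only intermediate weight of $\psi_m$ is $\nu+\l$. Since $\phi$ is symmetric, $\psi_m$ maps into $V_\nu\ot C_2$. By Lemma \ref{kostant}, $2\l-\b+m$ is a highest weight of $C_2$. So $|\b|\le|m|+2$, contradicting \eqref{deep}.
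\end{proof}

\begin{proposition}\label{tworows}
Suppose $k\ge4$, or $k=3$ and $(\dagger)$ fails. Then every $m\in\Sigma$ with $|m|=k$ has two rows of length $\lfloor k/2\rfloor$ lying in factors with $N_s=1$.
\end{proposition}

\begin{proof}
Call a row in the factor $s$ \emph{long} if its length $\ell$ satisfies $2\ell>(k-2)N_s$. A long row of $m$ has length $\lfloor k/2\rfloor$ if $N_s=1$, and at least $k-1$ if $N_s\ge2$. Under our hypotheses, if $m$ has two long rows, then both lie in factors with $N_s=1$. So we must exclude the $m$ with at most one long row.

A diagram with $k-1$ boxes and no long row is admissible. If $m^s$ has no long row and $n\subset m$, then $\mu_s,\nu_s\ge N_s$ by \eqref{mulow}, so $(*)$ holds at $s$. On the other hand, Lemmas \ref{flip} and \ref{delta} together with \eqref{deep} show, for any $k\ge3$, that
\begin{equation}\label{fail}
(*)\text{ fails for every admissible shortening $n$ of an $m\in\Sigma$ with $|m|=k$.}
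\end{equation}
Thus $m$ has a long row. Suppose it has just one, of length $\ell$, in the factor $s$, and put $N=N_s$. If $N=1$, then $n=m-\a_s$ has no long row and $\nu_s\ge1$, contradicting \eqref{fail}. If $2\ell=(k-2)N+1$, the same $n$ has $\nu_s=N+1$, while $\mu_s\ge N-1$, again contradicting \eqref{fail}. Since $\ell\le k$, and $N=k=3$ is excluded, two cases remain.

\emph{Case 1: $N\ge2$ and $2\ell=(k-2)N+2$.}
Take $n=m-\a_s$. It has no long row, and $\nu_s=N$. By \eqref{fail}, $\mu_s\le N-2$, so $\b'_s\ge2N+2$. Hence $|\b'^s|\ge N+1$ and $(\nu,\b'^s)\ge N(N+1)$. A diagram $n+\g_j^s$ with $j\ge2$ has no long row, so it is not in $\Sigma$. Lemma \ref{ineq} therefore applies with $i=1$, and gives
$$N(N+1)+2\le4N.$$
So $N=2$ and equality holds throughout. Thus $\b'^s=3\a_s$, and $k\l-m$ is the only intermediate weight. By \eqref{other}, $\b'=3\a_s$. The image of the highest weight vector of $V_\mu$ is then an invariant of the $\mathfrak{sl}_2$ of $\a_s$ in $S^2K^2\ot S^2(S^2K^2)$. There is no such invariant.

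\emph{Case 2: $N=2$ and $m=k\a_s$.}
Here $k\ge4$ is even, by admissibility. Take $n=(k-2)\a_s$. By the cases already excluded, $m$ is the only element of $\Sigma$ with $k$ boxes that contains $n$. The diagram $(k-1)\a_s$ is not admissible. By Lemma \ref{maximal}, only $n$ and $m$ can give intermediate weights, and $m$ does by Lemma \ref{delta}. By \eqref{other}, $\b'=\b'^s$. We have $\nu_s=2$, $\b'_s=6-\mu_s$ and $|\b'|\ge4$, so
$$(\nu,\b')+\b'_s-4=2(k-1)|\b'|-(k-3)(6-\mu_s)-4\ge2k+6\ge14 .$$
But Lemma \ref{ineq} with $i=2$ bounds this by $12$.
\end{proof}

\begin{proof}[Proof that $\cG_d=0$ for $d\ge5$]
Let $k\ge4$ and $j=\lfloor k/2\rfloor$, and choose $m\in\Sigma$ with $|m|=k$. Remove one box from each of its two rows of length $j$, obtaining $n$. This diagram has two rows of length $j-1$, and one more row of length one if $k$ is odd. It is admissible. Condition $(*)$ holds: in the factors from which boxes were removed $N_s=1$ and $\nu_s\ge1$, and the other factors have no long rows. By Lemma \ref{delta}, $\psi_n\ne0$. Its intermediate weights have depth at most two and $|\b'|\ge4$, so we are in the equality case of Lemma \ref{flip}.

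Let $m'\in\Sigma$ have $k$ boxes and contain $n$. By Proposition \ref{tworows}, $m'$ arises by lengthening two rows of $n$ of length $j-1$. So $m'=n+q'$, where $q'\subset n$ is thin with two boxes, in factors with $N_s=1$. Comparing depths factor by factor, we see that the $M_{k\l-m'}$-isotypic part of $M_\nu\ot F_2v$ is the Cartan product of $M_\nu$ and $T_{q'}v$.

Lemma \ref{flip} thus gives two such diagrams $q',q''$ and a copy of $M_\mu$ in $M_\nu\ot T_{q'}v\ot T_{q''}v$ to which Lemma \ref{kostant} applies. Hence
$$\b=n+q'+q''+\epsilon,\qquad(n,\epsilon)=0,$$
where $\epsilon$ is a sum of simple roots of $\fl$.

Let $J=\supp n$. Every simple root of $\fl$ has nonpositive product with $n$, and those outside $J$ but adjacent to it have negative product. So the part $\epsilon'$ of $\epsilon$ supported outside $J$ is orthogonal to $J$. As $\mu$ is dominant, $0\le(\mu,\epsilon')=-(\epsilon',\epsilon')$. Thus $\supp\b\subset J$.

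If $k$ is even, or if the third row of $n$ lies in a factor with $N_t\ge2$, this contradicts Corollary \ref{sub}(1). Otherwise it contradicts Corollary \ref{sub}(2).
\end{proof}

\section{Generators of low degree}\label{lowsect}

\subsection{Quadrics and cubics}
We prove parts (1) and (2) of Theorem \ref{gens}, so all $N_s=1$. By Lemma \ref{coinv}, $(V\ot V)_T=v\ot V$. The exchange of factors acts on $v\ot F_jv$ by $(-1)^j$. So $S^2V$ is the sum of the $V_{2\l-m}$ with $m$ thin and $|m|$ even, and (1) follows from Proposition \ref{coord}.

Suppose $V^*_{3\l-\b}\subset\cG_3$. By \eqref{prolong} and Lemma \ref{flip} with $\nu=\l$ and $j=2$, we have $|\b|\le4$. Hence $|\b|=4$. By Lemma \ref{lift}, the $U$-invariants of depth four in $I_3$ are identified with the relations in $F_4^*\oplus S^2F_2^*$. Those in $V^*I_2$ are $x_0$ times the $U$-invariant quadrics of depth four, and by the previous paragraph these project isomorphically onto $F_4^*$. The quotient is the space of relations in $S^2F_2^*$, which proves (2).

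\subsection{An averaging inequality}
Return to \S\ref{largesect} with $k=3$ and arbitrary $N_s$. Let $u$ be a unit vector in the image of $\phi$. For $n\in\Sigma$, let $p_n>0$ be the squared norm of its component in $V_{3\l-n}\ot V$, so $\sum p_n=1$. Put $Z_{ij}=(\l,\l)-\Omega_{ij}$. On $V_{e\l-\delta}\subset V^{\ot e}$, the operator $\sum_{i<j\le e}Z_{ij}$ is the scalar
$$z_e(\delta)=(e\l+\rho,\delta)-\tfrac12(\delta,\delta).$$
All six $Z_{ij}$ have the same expectation on $u$. Applying this to each $\fg_s$ gives
\begin{equation}\label{avg}
z_4(\b^s)=2\sum_np_nz_3(n^s).
\end{equation}
For $n\in\Sigma$ write $\b^s=n^s+\delta$. Then $\l-\delta$ is a weight of $V$, so $(\l,\delta)\ge\frac12(\delta,\delta)$. Expanding $z_4$ gives
\begin{equation}\label{expand}
z_4(\b^s)\ge z_3(n^s)+(\l,n^s)+(3\l-n+\rho,\delta).
\end{equation}

\begin{lemma}\label{half}
If $N_s=1$, then $|\b^s|\le2\sum p_n|n^s|$. Equality implies $\b^s=2n^s$ for all $n\in\Sigma$.
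\end{lemma}

\begin{proof}
We may assume $\b^s\ne0$. The partition $n^s$ is a column, of height $h$ say. Put $h'=|\b^s|-h$. Then $\delta\ge\g^s_1+\dots+\g^s_{h'}$, and $3\l-n+\rho$ is strictly dominant. Substituting in \eqref{expand}, we get
$$\tfrac12z_4(\b^s)-z_3(n^s)\ge\Big(\tfrac32+\tfrac{a_s}4(|\b^s|-1)\Big)(h'-h)+\tfrac12|h'-h|,$$
with equality only if $\delta=\g^s_1+\dots+\g^s_{h'}$. By \eqref{avg} the left side has average zero. So $h'-h$ has nonpositive average, and the average is zero only if $h'=h$ and $\delta=n^s$ for every $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to show that $\cG_4=0$ if $(\dagger)$ fails. By Proposition \ref{tworows} and Lemma \ref{maximal}, each $n\in\Sigma$ has at most two boxes in factors with $N_s=1$, and at most one elsewhere.

Let $N_t\ge2$ and $\b^t\neq0$, and let $p$ be the sum of the $p_n$ with $n^t=\a_t$. By \eqref{avg}, $0<z_4(\b^t)=6N_tp$. By \eqref{expand},
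$$z_4(\b^t)\ge4N_t+(3N_t-1)(|\b^t|-1).$$
So $\b^t=\a_t$ and $p\ge2/3$. Hence there is at most one such $t$. As $|\b|\ge5$, Lemma \ref{half} forces $\b=2q+\a_t$, with $q$ as in Corollary \ref{sub}. This contradicts part (1) of that corollary.
\end{proof}

\subsection{Quartics for minimal embeddings}
We prove Theorem \ref{gens}(3). Now all $N_s=1$. By \eqref{deep} and Lemma \ref{half}, $|\b|\in\{5,6\}$. If $|\b|=6$, then $\b=2m$ with $m$ thin, and Corollary \ref{sub}(2) gives exactly one generator for each such $m$.

Assume $|\b|=5$, and let $m\in\Sigma$ have three boxes. By Corollary \ref{sub}(2), $\b$ is not supported on the support of any thin diagram with three boxes. By \eqref{fail}, each shortening of $m$ has a box in a factor $s$ with $\mu_s=0$. For such $s$, the weight $\l-\b+m$ of $V$ has product $-1$ with $\a_s$. Reflecting it shows that
\begin{equation}\label{five}
\b=m+\a_s+\a\quad\text{for a noncompact root }\a .
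\end{equation}
If the boxes of $m$ were in three different factors, \eqref{five} would hold for two of them, and $\b$ would be supported on $\supp m$. So $|m^s|\ge2$ for some $s$. The shortening $\g_1^s+\g_2^s$ shows that $\mu_s=0$, so $|\b^s|\ge3$ by \eqref{five}. Thus $s$ does not depend on $m$, and by Lemma \ref{maximal} every element of $\Sigma$ has at most one box outside the factor $s$. We write $\g_j=\g_j^s$ and $a=a_s$.

\emph{Case $|\b^s|=3$.}
Here $m=\g_1+\g_2+\a_t$ and $\b^s=2\g_1+\g_2$. Equality holds in Lemma \ref{half} for all factors other than $s$. So $\b=\b^s+2\a_t$ is supported on $\supp m$, a contradiction.

\emph{Case $|\b^s|=4$.}
One other factor $t$ has depth one, and $\b^t=\a_t$ because $T\cap\fg_t$ is irreducible. If $\g_1+\g_2+\g_3\notin\Sigma$, Lemma \ref{half} gives $\b=2\g_1+2\g_2+\a_t$, which is again excluded. So by \eqref{five}, $\b=2\g_1+\g_2+\g_3+\a_t$.

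We claim that $\psi_n=0$ for $n=\a_s+\a_t$. Here $|\b'|=3$, $\nu_s=0$, and $(*)$ fails only at $s$. On $M_\mu$-isotypic components, the kernel in Lemma \ref{coinv} is therefore the image of the map
$$r:M_{\nu-\a_s}\ot V\ot V\to M_\nu\ot V\ot V$$
given by $M_{\nu-\a_s}\subset M_\nu\ot T$ and the action of $T$ on $V\ot V$.

The module $M_\mu$ does not occur in $M_{\nu-\a_s}\ot\Lambda^2(Tv)$. Indeed, a copy would give a nonzero vector in $\Lambda^2T$ of weight $-\g_2-\g_3$, killed by $e_\a$ for each simple root $\a\in\supp\g_3$ orthogonal to $\g_1$. This vector lies in $\Lambda^2T'$, where $T'\subset T$ is spanned by the root spaces supported on $\supp\g_3$ and orthogonal to $\g_1$. The diagram $\supp\g_3$ is $C_3$, $A_5$, $D_6$ or $E_7$. In each case the semisimple algebra given by those simple roots acts on $T'$ as the standard representation of $\mathfrak{so}_{a+2}$, and $\g_2+\g_3$ restricts to the zero weight. So the vector is an invariant in $\Lambda^2K^{a+2}$, which is impossible.

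Let $\tilde\psi$ be a lift of $\psi_n$ as in \eqref{rep}, with $j=1$, and let $\sigma$ exchange the last two factors. By the above, $\tilde\psi-\sigma\tilde\psi=r(y-\sigma y)$ for a map $y:M_\mu\to M_{\nu-\a_s}\ot v\ot F_2v$. Then $\tilde\psi-ry$ is symmetric and has values in the depth three part of $M_\nu\ot F_{\le1}v\ot V$. So it is zero, which proves the claim.

By Lemma \ref{delta}, $\g_1+\g_2+\a_t\notin\Sigma$. By Lemma \ref{maximal}, no element of $\Sigma$ has a box in the factor $t$. This contradicts Lemma \ref{half}.

\emph{Case $|\b^s|=5$.}
By Lemma \ref{inherit} we may assume that $G$ is simple. As $X$ has rank at least three and is not Legendrian, it is a Lagrangian Grassmannian, a Grassmannian or a spinor variety. Since $\b_s=4$, the module $M_{-\b}^*$ does not occur in $F_5^*$, so it is a module of relations in $F_2^*\ot F_3^*$. This tensor product is multiplicity free, its factors being given by rectangular partitions. If $\b$ were a diagram it would be admissible, so $T_\b^*$ would lie in the image of $\Phi$, and the unique copy of $M^*_{-\b}$ would not consist of relations. Hence $\b$ is not a diagram. By Lemma \ref{coinv}, $V_\mu$ occurs neither in $V_{3\l}\ot V$ nor in $V_{2\l}\ot V_{2\l}$.

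Put $Y=Z_{12}+Z_{13}+Z_{23}$, $\theta=z_4(\b)/2$, and
$$z=z_2(\g_1+\g_2)=4+a,\quad\zeta=z_3(\g_1+\g_2)=6+a,\quad\zeta'=z_3(\g_1+\g_2+\g_3)=9+3a.$$
By Proposition \ref{coord} and the last paragraph, $u$ is killed by
$$Z_{12}(Z_{12}-z),\qquad(Z_{12}-z)(Z_{34}-z),\qquad(Y-\zeta)(Y-\zeta'),\qquad\textstyle\sum_{i<j}Z_{ij}-2\theta .$$
Take expectations on $u$. We get $\langle Z_{12}\rangle=\theta/3$, $\langle Z_{12}^2\rangle=z\theta/3$, $\langle Z_{12}Z_{34}\rangle=2z\theta/3-z^2$, and
\begin{align*}
3\langle Z_{12}^2\rangle+6\langle Z_{12}Z_{13}\rangle&=(\zeta+\zeta')\theta-\zeta\zeta',\\
\langle Z_{12}^2\rangle+4\langle Z_{12}Z_{13}\rangle+\langle Z_{12}Z_{34}\rangle&=2\theta^2/3 .
\end{align*}
Eliminating $\langle Z_{12}Z_{13}\rangle$ yields
$$2\theta^2-(9a+34)\theta+9a^2+78a+156=0 .$$
The discriminant $9a^2-12a-92$ is negative for $a=1,2$. So $X=D_n/P_n$.

Now $T=\Lambda^2W$ with $\dim W=n$. The components of $F_2\ot F_3=\Lambda^4W\ot\Lambda^6W$ have column heights $(6,4)$, $(7,3)$, $(8,2)$, $(9,1)$ and $(10)$. Those with even heights are among the $T_m$, and $(9,1)$ has $\b_s=3$. This leaves $(7,3)$, for which $n\ge7$ and $\mu=\o_{n-7}+\o_{n-3}$.

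This component does not occur in $\Sym T$, so its dual consists of relations. By Lemma \ref{lift} it gives exactly one copy of $V_\mu^*$ in $I_4$. Its support is $D_7$. By parts (1) and (2) of Theorem \ref{gens}, $\t(D_7/P_7)$ has no equations of degree less than four (see \S\ref{spinsect}). By Lemma \ref{inherit} the copy is a minimal generator. This completes the proof of Theorem \ref{gens}.\qed

\section{The classical series}\label{exsect}

Suppose all $N_s=1$. The proof of Theorem \ref{gens}(2) shows that $\Phi(F_4^*)\subset\Phi(S^2F_2^*)$. So the image of $S^2F_2^*$ in $S^4T^*$ is the sum of the $T_m^*$ with $m$ admissible and $|m|=4$, and the cubic generators are found by removing these from $S^2F_2^*$. Below, modules with a negative index or exponent are omitted.

\subsection{Grassmannians}
For $G(k,n)\subset\BP(\Lambda^kW)$ we have $T=B\ot B'$ and $F_2=\Lambda^2B\ot\Lambda^2B'$. The quadratic relations among $2\times2$ minors are dual to $S_{2,2}B\ot\Lambda^4B'\oplus\Lambda^4B\ot S_{2,2}B'$, see \cite{BCV}.

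\begin{corollary}
The ideal of $\t(G(k,n))$ is minimally generated by the quadrics $S_{2^{k-2i},1^{4i}}W^*$ with $i\ge2$, the cubics $S_{3^{k-2},1^6}W^*$ and $S_{3^{k-4},2^6}W^*$, and the quartics $S_{4^{k-3},2^6}W^*$.
\end{corollary}

For $k=3$ this is \cite[Theorem 7.1]{LW}. For $G(4,8)$ it confirms the expectation stated after \cite[Theorem 7.2]{LW}.

\subsection{Lagrangian Grassmannians}
Here $T=S^2W$, $F_2=S_{2,2}W$, and $S^2F_2$ has components $(4,4)$, $(4,2,2)$, $(2,2,2,2)$ and $(3,3,1,1)$. Only the last gives relations.

\begin{corollary}
The ideal of $\t(C_n/P_n)$ is minimally generated by the quadrics $V^*_{2\o_{n-2i}}$ with $i\ge2$, the cubics $V^*_{\o_{n-4}+2\o_{n-2}}$, and the quartics $V^*_{4\o_{n-3}}$.
\end{corollary}

\subsection{Spinor varieties}\label{spinsect}
Here $F_2=\Lambda^4W$, and the components of $S^2F_2$ have column heights $(4,4)$, $(6,2)$ and $(8)$. All three correspond to admissible diagrams, so there are no cubic generators.

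\begin{corollary}
The ideal of $\t(D_n/P_n)$ is minimally generated by the quadrics $V^*_{\o_{n-4i}}$ with $i\ge2$ and the quartics $V^*_{2\o_{n-6}}$ and $V^*_{\o_{n-7}+\o_{n-3}}$.
\end{corollary}

\end{document}
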